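\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.15in]{geometry}
\usepackage{amssymb}
\usepackage{tikz}
\usetikzlibrary{arrows.meta}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Vcal}{\mathcal{V}}
\newcommand{\cyc}[1]{\langle #1\rangle}
\newcommand{\floor}[1]{\left\lfloor #1\right\rfloor}

\begin{document}

\title[Value Domains for Strategy Iteration]{No Small Value Domain for Parity Games:\\ Barriers for Strategy Iteration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Value iteration solves parity games with $n$ nodes and $d$ priorities over a value domain of quasi-polynomial size, namely the leaves of a universal tree.
We prove that classical strategy iteration cannot do the same.
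Suppose that the value of a node depends only on the part of the strategy subgraph that it can reach, and that some pivot rule improves these values until the game is solved.
Then the value domain contains a chain of $\floor{n/(4d)}^{d-2}$ elements.
The domain may be any partial order, and the rule may use unlimited memory and computation.
Previously, only particular universal trees had been ruled out (Ohlmann, 2021).

We then show that large domains offer no freedom either.
On sink games, after a linear padding, every monotone valuation ranks the nodes exactly as that of V\"oge and Jurdzi\'nski does.
Hence the switch-all rule is exponential for all such valuations.
Koh and Loho (LMCS 2025) obtain a small domain by letting labels depend on the history of the run.
For their algorithm, we prove that the switch-all and random-edge rules take $n^{\Omega(\log n)}$ iterations on every universal tree.
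\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

In a \emph{parity game}, two players called Even and Odd move a token forever along the arcs of a directed graph $G=(V,E)$.
Even moves at the nodes in $V_0$, and Odd moves at the nodes in $V_1=V\setminus V_0$.
Each node $v$ carries a \emph{priority} $\pi(v)\in\{1,\dots,d\}$, and the parity of the largest priority seen infinitely often names the winner.
From every node, one of the players wins with a positional strategy~\cite{EJ91}.
The computational task is to find out which one.
We write $n=|V|$ and $m=|E|$.

Calude et al.~\cite{CJKLS17} solved this task in quasi-polynomial time.
A polynomial algorithm was recently announced by OpenAI~\cite{OpenAI26}; see Fearnley~\cite{Fearnley26} for an exposition of the underlying search.
Its degree is very large: Comin~\cite{Comin26} derives the explicit bound $O(m+n^{41})$ from a refinement due to Hajiaghayi and Mittal.
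It therefore remains important to know what can be guaranteed for the two classical methods, which are simple enough to be used.

\subsection*{Value iteration}
This method labels the nodes with elements of an ordered set $\Vcal$, the \emph{value domain}, and raises the labels one at a time until they are locally consistent.
It stops after at most $n|\Vcal|$ steps.
Progress has come from shrinking $\Vcal$.
The domain of Jurdzi\'nski~\cite{Jur00} has about $(2n/d)^{d/2}$ elements, and that of Jurdzi\'nski and Lazi\'c~\cite{JL17} has $n^{O(\log d)}$.
Both consist of the leaves of a \emph{universal tree}, and Czerwi\'nski et al.~\cite{CDFJLP19} proved that such trees cannot be smaller than quasi-polynomial.

\subsection*{Strategy iteration}
This method maintains a positional strategy $\tau$ for Odd.
A \emph{valuation} gives every node a value $\mu_\tau(v)\in\Vcal$, and a \emph{pivot rule} redirects some nodes of Odd to successors of higher value.
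Each pivot increases the values, so the bound $n|\Vcal|$ applies again, and it applies to all pivot rules at once.
However, the classical valuations~\cite{Puri95,VJ00,BSV03} have exponentially many values.
With them, many rules are known to be exponential, starting from the work of Friedmann~\cite{Friedmann11}; see~\cite{DFH23,DLMM25} for later developments.

It is natural to try the remedy that worked for value iteration, and to look for a better domain.
Ohlmann~\cite{Ohlmann21} showed that the known universal trees do not support strategy iteration.
This leaves open whether some other small domain does, and whether some other large domain makes the usual rules fast.
Koh and Loho~\cite{KL25} avoided Ohlmann's obstruction by changing the method.
They keep the old labels after a pivot and only ever raise them, which works with every universal tree.
They asked for a pivot rule under which their algorithm beats value iteration.

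\subsection*{Our contribution}
We show that a change of value domain does not help.
\begin{itemize}
\item \emph{There is no small domain} (Theorem~\ref{thm:size}).
Call a valuation \emph{local} if $\mu_\tau(v)$ depends only on what $v$ can reach once $\tau$ is fixed.
If a local valuation works with at least one pivot rule, then it takes at least $\floor{n/(4d)}^{d-2}$ values.
This is $2^{\Omega(n)}$ for $d\approx n/8$.
We do not assume that values are totally ordered, efficiently computable, or fixed points of any operator, and they may depend on the names of the nodes.

\item \emph{All monotone valuations behave alike} (Theorem~\ref{thm:rigid}).
On sink games with distinct priorities, suitably padded, they induce the same order on the nodes as the valuation of V\"oge and Jurdzi\'nski~\cite{VJ00}.
In particular, switch-all is exponential for every one of them (Corollary~\ref{cor:switchall}).

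\item \emph{Keeping old labels does not rescue the usual rules} (Theorem~\ref{thm:trees}).
For every universal tree, a gadget with eight nodes makes the algorithm of Koh and Loho with switch-all walk through the tree step by step, as value iteration does.
A larger version of the gadget defeats random-edge.
\end{itemize}

The first bound is essentially tight, since the valuation of Bj\"orklund, Sandberg and Vorobyov~\cite{BSV03} takes $(n/d+1)^d\,n^{O(1)}$ values.
Thus, for $d\le n^{1-\varepsilon}$, the logarithm of the optimal domain size is $\Theta(d\log n)$ for classical strategy iteration, against $O(\log d\log n)$ for value iteration.

All of these results are lower bounds.
They fall short of what one would most like to have, a polynomial algorithm of low degree, and that problem remains open.
They also leave room for non-local valuations, and for carefully designed pivot rules over large domains.

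\subsection{Testing a Valuation with Two Switches}\label{sec:overview}

Since we know nothing about the valuation, we learn about it by running it on small test games.
Take two paths $A$ and $B$ that merge at a node $w$ and then continue along a common route.
Suppose that $A$ is better for Odd in the usual sense: the largest priority on the two paths is either odd and on $A$, or even and on $B$.
We let Odd return from $w$ to the start of the paths, through a priority chosen so that the cycle through $A$ is odd and the cycle through $B$ is even.
Odd currently uses $B$ and does not return, so he needs two switches to win, and the valuation has to allow some pivot.
If returning alone is not allowed, then the valuation must strictly prefer $A$ to $B$.

The difficulty is that an arbitrary valuation may well prefer one even cycle to another, and so allow returning alone.
We remove this option by an extremal choice.
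The common route ends in an even cycle whose value is maximal, and it passes through a large odd priority on the way.
This lifts its value out of the reach of all short even cycles.

Chaining such comparisons through a counter with $d-2$ digits gives the size bound.
Applying them to a shortest path tree gives the rigidity theorem.
Deducing properties of a payoff from small test games is a standard technique in the study of positional strategies~\cite{GZ05,Ohlmann21}.
Sink games, and their use for transferring lower bounds between specific valuations, are due to Friedmann~\cite{Friedmann11}.

For labels that remember the past, we use a different idea.
An even loop of length three acts as a latch: it offers Odd a tiny improvement, and by taking it he freezes his label for one iteration.
A ring of latches then behaves like the two-node odd cycle with which Koh and Loho~\cite{KL25} illustrate the worst case of value iteration.

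\subsection*{Paper organization}
Section~\ref{sec:prelim} defines local valuations and recalls the algorithm of Koh and Loho.
Section~\ref{sec:size} develops the test games and proves the bound on the domain.
Section~\ref{sec:rigid} proves rigidity and applies it to switch-all.
Section~\ref{sec:trees} treats strategy iteration with tree labels.

\section{Preliminaries on Parity Games and Valuations}\label{sec:prelim}

Let $[d]=\{1,\dots,d\}$, where $d\ge4$ is even throughout.
Every node of a game has an outgoing arc, and self-loops are allowed.
A \emph{strategy} $\tau$ for Odd selects a successor $\tau(v)$ of each $v\in V_1$.
Deleting the other arcs that leave $V_1$ gives the \emph{strategy subgraph} $G_\tau$.
A game is a \emph{solitaire game} if Odd owns all of its nodes.

A \emph{path} is a possibly empty sequence of distinct nodes, and we concatenate paths by juxtaposition.
For a nonempty path $P$, let $\pi(P)$ be its largest priority.
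For disjoint paths $S$ and $C$ with $C$ nonempty, the \emph{lasso} $S\cyc{C}$ follows $S$ once and then repeats $C$ forever.
It is \emph{even} or \emph{odd} according to the parity of $\pi(C)$.
A lasso $\cyc{C}$ with an empty first part is a cycle with a distinguished starting node.

\subsection{Local Valuations}

In a solitaire game, the part of $G_\tau$ reachable from a node $v$ is a lasso, which we denote by $\lambda_\tau(v)$.
For a lower bound, it suffices to describe a valuation on these games.

\begin{defi}\label{def:local}
Let $V$ be a finite set with priorities $\pi:V\to[d]$.
A \emph{local valuation} is a map $\varphi$ from the lassos on $V$ to a partially ordered set $\Vcal$.
For a solitaire game on a subset of $V$ and a strategy $\tau$, put $\mu_\tau(v):=\varphi(\lambda_\tau(v))$.
An arc $vw$ is \emph{improving} if $\mu_\tau(w)>\mu_\tau(\tau(v))$.
\end{defi}

\begin{defi}\label{def:sound}
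A strategy $\tau'\ne\tau$ is a \emph{legal pivot} from $\tau$ if, for every node $v$ with $\tau'(v)\ne\tau(v)$, the arc $v\tau'(v)$ is improving and $\mu_{\tau'}(v)\ge\mu_\tau(v)$.
The valuation $\varphi$ is \emph{sound} if the following holds in every solitaire game on a subset of $V$: whenever a strategy $\tau$ loses from a node from which Odd can win, there is a legal pivot from $\tau$.
\end{defi}

Soundness asks only for the existence of one good pivot.
Consider any algorithm that can be started from an arbitrary strategy, switches only improving arcs, never decreases a value, and stops only when Odd wins wherever he can.
If its valuation is local, then it is sound, however the pivots are chosen.

Some frameworks define $\mu_\tau$ as a fixed point of monotone operators $f_v$ on a totally ordered set, and allow a switch to $vw$ when $f_v(\mu_\tau(w))>\mu_\tau(v)$.
As $\mu_\tau(v)=f_v(\mu_\tau(\tau(v)))$, such an arc is improving in our sense.

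\subsection{Strategy Iteration with Tree Labels}\label{sec:KL}

We recall the algorithm of~\cite[Section~3]{KL25}, which is needed only in Section~\ref{sec:trees} and Remark~\ref{rem:trees}.
An ordered tree of height $h$, with all leaves at depth $h$, is \emph{$(n,h)$-universal} if every such tree with at most $n$ leaves embeds into it, preserving depth and order.
Fix an $(n,h)$-universal tree $T$ with $h=d/2$.
A \emph{label} is a leaf of $T$ or the symbol $\top$.
Labels are ordered from left to right, with $\top$ last, and leaves are called \emph{finite} labels.

For a leaf $\xi$ and a priority $p$, let $\xi|_p$ be the ancestor that lies $\floor{p/2}$ levels above $\xi$, and put $\top|_p=\top$.
Thus $\xi|_1=\xi$, while $\xi|_2=\xi|_3$ is the parent of $\xi$.
Under a labeling $\mu$, an arc $vw$ with $p=\pi(v)$ is \emph{satisfied} if
\[
\mu(v)|_p\ge\mu(w)|_p \text{ for even } p,\qquad
\mu(v)|_p>\mu(w)|_p \text{ or } \mu(v)=\top \text{ for odd } p.
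\]
Otherwise it is \emph{violated}.
It is \emph{tight} if $\mu(v)$ is the smallest label that satisfies it.

We describe the algorithm on solitaire games.
Let $\mu_0$ give the first leaf to every node, and let $\tau_1$ be an initial strategy.
For $t\ge1$, let $\mu_t$ be the least labeling with $\mu_t\ge\mu_{t-1}$ that satisfies all arcs of $G_{\tau_t}$.
If no arc of $G$ is violated under $\mu_t$, the algorithm stops.
Otherwise, a pivot rule obtains $\tau_{t+1}$ from $\tau_t$ by switching to one or more violated arcs.
Labels are raised only as far as necessary, so all arcs of $G_{\tau_t}$ are tight under $\mu_t$; this is an invariant of~\cite{KL25}.

The \emph{switch-all} rule switches every node that can be switched, each to a successor of highest value.
The \emph{random-edge} rule switches to one eligible arc, chosen uniformly at random.

\section{The Size of a Value Domain}\label{sec:size}

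In this section, we prove our main result.

\begin{thm}\label{thm:size}
Let $d\ge4$ be even and $n\ge8d$.
There is a set $V$ of $n$ nodes with priorities in $[d]$ such that every sound local valuation on $V$ takes a strictly increasing chain of $\floor{n/(4d)}^{d-2}$ values.
\end{thm}

\subsection{Test Games}

Let $\varphi$ be a sound local valuation on a set that contains all the nodes mentioned below.
Our first two tests leave Odd a single alternative.

\begin{lem}\label{lem:winning}
Let $\lambda$ be an odd lasso and $\lambda'$ an even lasso.
If they are node-disjoint and some node $c$ lies on neither, then $\varphi(\lambda)>\varphi(\lambda')$.
\end{lem}

\begin{proof}
Take the two lassos together with arcs from $c$ to their starting nodes.
The strategy that selects $\lambda'$ loses from $c$, whereas Odd can win from there.
A legal pivot must switch $c$, so the arc to $\lambda$ is improving.
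\end{proof}

\begin{lem}\label{lem:stem}
Let $S\cyc{D}$ be an even lasso in which $S$ is nonempty and $\pi(S)$ is odd.
Then $\varphi(S\cyc{D})>\varphi(\cyc{D})$.
\end{lem}

\begin{proof}
Add to the lasso an arc from the last node of $S$ to the first node of $S$.
The strategy that follows the lasso loses everywhere, and Odd can win on $S$ by using the new arc.
A legal pivot must switch to this arc, so it is improving.
Its head has value $\varphi(S\cyc{D})$, and the head of the arc it replaces has value $\varphi(\cyc{D})$.
\end{proof}

The third test is the one outlined in Section~\ref{sec:overview}; see Figure~\ref{fig:test}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=Stealth,box/.style={draw,rounded corners,minimum width=1.4cm,minimum height=0.6cm}]
\node[circle,draw] (c) at (0,0) {$c$};
\node[box] (A) at (2,0.9) {$A$};
\node[box] (B) at (2,-0.9) {$B$};
\node[circle,draw] (w) at (4,0) {$w$};
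\node[box] (S) at (6.2,0) {rest of $S$};
\node[box] (D) at (8.7,0) {$\cyc{D}$};
\draw[->,dashed] (c) -- (A);
\draw[->] (c) -- (B);
\draw[->] (A) -- (w);
\draw[->] (B) -- (w);
\draw[->,dashed] (w) -- (c);
\draw[->] (w) -- (S);
\draw[->] (S) -- (D);
\end{tikzpicture}
\caption{The test game of Lemma~\ref{lem:exchange}. The strategy $\tau$ uses the solid arcs.}
\label{fig:test}
\end{figure}

\begin{lem}[Exchange Lemma]\label{lem:exchange}
Let $A,B,S,D$ be pairwise disjoint paths, where $S$ and $D$ are nonempty.
Let $w$ be the first node of $S$, and let $c$ be a further node.
Suppose that
\begin{enumerate}
\item $\pi(S)$ is odd and $\pi(D)$ is even;
\item $\pi(wcA)$ is odd and $\pi(wcB)$ is even;
\item $\varphi(\cyc{wcB})$ is not strictly greater than $\varphi(\cyc{D})$.
\end{enumerate}
Then $\varphi(AS\cyc{D})>\varphi(BS\cyc{D})$.
\end{lem}

\begin{proof}
By (2), the paths $A$ and $B$ are not both empty, so $AS$ and $BS$ start at different nodes.
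Form a solitaire game from the arcs of the lassos $AS\cyc{D}$ and $BS\cyc{D}$, the arcs from $c$ to their starting nodes, and the arc $wc$.
Only $c$ and $w$ have a choice.
Let $\tau$ send $c$ to the start of $BS$, and let it send $w$ onward along $S\cyc{D}$.
All plays under $\tau$ end in $D$, so $\tau$ loses everywhere.
Odd can win from $w$ with the cycle $\cyc{wcA}$.
Hence there is a legal pivot $\tau'$ from $\tau$.

Suppose that $\tau'$ switches only $w$.
Then $\lambda_{\tau'}(w)=\cyc{wcB}$, and legality together with Lemma~\ref{lem:stem} gives
\[
\varphi(\cyc{wcB})=\mu_{\tau'}(w)\ge\mu_\tau(w)=\varphi(S\cyc{D})>\varphi(\cyc{D}).
\]
This contradicts (3).
So $\tau'$ switches $c$, which means that the arc from $c$ to the start of $AS$ is improving for $\tau$.
This is the claimed inequality.
\end{proof}

\subsection{Application to a Counter}

We now arrange exponentially many paths in a sequence, so that Lemma~\ref{lem:exchange} compares each of them with the next.
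The valuation may depend on node names, so we have to take care that consecutive paths are disjoint until they merge.

\begin{proof}[Proof of Theorem~\ref{thm:size}]
Put $k:=\floor{n/(4d)}-1\ge1$.
Call a set of nodes \emph{small} if it has at most $k(d-2)+2$ nodes of priority $1$, at most $k+1$ nodes of each priority $2,\dots,d-1$, and no node of priority $d$.
Let $V$ contain exactly twice these numbers of nodes for each priority below $d$.
This uses
\[
2\bigl((2k+1)(d-2)+2\bigr)\le4(k+1)(d-2)\le n
\]
nodes, and the remaining ones receive priority $d$.

Let $\varphi$ be a sound local valuation on $V$.
Among the even lassos $\cyc{C}$ whose node set is small, choose $\cyc{D}$ with a maximal value.
This is possible because the family is finite and contains a self-loop of priority $2$.
Outside $D$, there are still enough nodes to select the following, all distinct:
\begin{itemize}
\item for $2\le p\le d-1$ and $1\le i\le k$, a node $v_{p,i}$ of priority $p$ and a node $w_{p,i}$ of priority $1$;
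\item for $1\le p\le d-1$, a node $c_p$ of priority $p$;
\item a node $w_*$ of priority $1$.
\end{itemize}
The selected nodes form a small set.
So every even cycle on them satisfies condition (3) of Lemma~\ref{lem:exchange}.

For $0\le j\le k$, define the path
\[
Q_p(j):=w_{p,j}v_{p,j}\;w_{p,j-1}v_{p,j-1}\cdots w_{p,1}v_{p,1},
\]
which is empty for $j=0$.
For a vector $t=(t_2,\dots,t_{d-1})$ with entries in $\{0,\dots,k\}$, let
\[
P(t):=Q_2(t_2)\,Q_3(t_3)\cdots Q_{d-1}(t_{d-1})\;w_*c_{d-1}.
\]
Order the vectors lexicographically, with higher indices more significant.
In this order, digits with an odd index count up from $0$ to $k$, and digits with an even index count down from $k$ to $0$.
There are $(k+1)^{d-2}$ vectors.
It suffices to show that $\varphi(P(t')\cyc{D})>\varphi(P(t)\cyc{D})$ whenever $t'$ is the successor of $t$.

Let $p$ be the largest index with $t_p\ne t'_p$, and let $j:=\min(t_p,t'_p)$.
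Put
\[
S:=Q_p(j)\,Q_{p+1}(t_{p+1})\cdots Q_{d-1}(t_{d-1})\;w_*c_{d-1},
\]
and write $P(t')=AS$ and $P(t)=BS$.
The first node $w$ of $S$ has priority $1$, and $\pi(S)=d-1$ is odd.

Every digit below $p$ is at its last value in $t$ and at its first value in $t'$.
Therefore $A$ contains the paths $Q_q(k)$ for even $q<p$, and $B$ contains the paths $Q_q(k)$ for odd $q<p$.
The only other nodes on $A$ and $B$ are $w_{p,j+1}$ and $v_{p,j+1}$.
They lie on $A$ if $p$ is odd, and on $B$ if $p$ is even.
In particular, $A$ and $B$ are disjoint.

Take $c:=c_{p-1}$, which lies on none of these paths.
If $p$ is odd, then $\pi(wcA)=p$ and $\pi(wcB)=p-1$.
If $p$ is even, then $\pi(wcA)=p-1$ and $\pi(wcB)=p$.
In both cases, all conditions of Lemma~\ref{lem:exchange} hold, and it yields the required inequality.
\end{proof}

\begin{rem}\label{rem:trees}
Let $T$ be any ordered tree, and value a strategy by the least labeling from $T$ that satisfies $G_\tau$, computed afresh in every iteration.
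This valuation is local.
Hence no pivot rule can turn it into a correct strategy iteration algorithm if $T$ has fewer than $\floor{n/(4d)}^{d-2}-1$ leaves.
For $d$ polynomially related to $n$ and at most $n/8$, this covers every tree of quasi-polynomial size, including those of~\cite{JL17,DJT20}.
For fixed $d\ge6$ and large $n$, it even covers the perfect $n$-ary tree, which has $n^{d/2}$ leaves.
\end{rem}

\section{Rigidity of Monotone Valuations}\label{sec:rigid}

Theorem~\ref{thm:size} rules out a running time bound that comes from counting values.
A large domain could still steer the usual pivot rules along short routes.
We exclude this for valuations that evaluate the best reply of Even under a monotone payoff.

\begin{defi}
A \emph{payoff} is a map $\varphi$ from pairs $(\alpha,\gamma)$ of words over $[d]$, with $\gamma$ nonempty, to a totally ordered set.
It is \emph{monotone} if $\varphi(\alpha,\gamma)\le\varphi(\alpha',\gamma')$ implies $\varphi(p\alpha,\gamma)\le\varphi(p\alpha',\gamma')$ for all $p\in[d]$.
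We evaluate a lasso $S\cyc{C}$ by applying $\varphi$ to the priority words of $S$ and $C$.
In a two-player game, the \emph{valuation of $\varphi$} is
\[
\mu_\tau(v):=\min\{\varphi(\lambda):\lambda\text{ is a lasso in }G_\tau\text{ that starts at }v\}.
\]
The payoff is \emph{$(N,d)$-sound} if it is sound, in the sense of Definition~\ref{def:sound}, on every set of at most $N$ nodes with priorities in $[d]$.
\end{defi}

The discounted payoff used by Puri~\cite{Puri95} is an example.

A \emph{sink game} $H$ has a node $s$, the \emph{sink}, whose only arc is a self-loop of priority $2$.
We require the other nodes to have distinct priorities in $\{3,\dots,d-2\}$.
A strategy $\tau$ is \emph{proper} if every node can reach $s$ in $H_\tau$, and every cycle of $H_\tau$ that avoids $s$ is odd.

Give each node $v\ne s$ the weight $-(-2)^{\pi(v)}$, and give $s$ the weight $0$.
Since the priorities are distinct, the weight of a nonempty set of non-sink nodes is positive if its largest priority is odd, and negative otherwise.
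For a proper $\tau$, let $\ell_\tau(v)$ be the least weight of a path from $v$ to $s$ in $H_\tau$.
On proper strategies, the valuation of V\"oge and Jurdzi\'nski~\cite{VJ00}, with Odd as the improving player, ranks the nodes as $\ell_\tau$ does.

Given a payoff $\varphi$ and a sink game $H$ with $n$ nodes, we define the \emph{padded game} $H^\varphi$ as follows.
\begin{enumerate}
\item Among the words $\gamma$ of length at most $2n$ whose largest letter is even, choose one that maximizes $\varphi(\varepsilon,\gamma)$, where $\varepsilon$ is the empty word.
Add a cycle $\cyc{D}$ of new nodes that spells this word.
\item Replace the self-loop at $s$ by an arc to the first node of $D$, and change the priority of $s$ to $d-1$.
\item For each node $v$ of $H$, add a node $v^-$ of priority $1$, redirect all arcs entering $v$ to $v^-$, and add the arc $v^-v$.
\end{enumerate}
The padded game has at most $4n$ nodes.
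Each new node has a single outgoing arc, so the strategies of $H$ and $H^\varphi$ correspond to each other.

\begin{thm}\label{thm:rigid}
Let $H$ be a sink game with $n$ nodes, and let $\varphi$ be a monotone $(6n,d)$-sound payoff.
For every proper strategy $\tau$ and all nodes $u,v$ of $H$, the valuation of $\varphi$ in $H^\varphi$ satisfies
\[
\mu_\tau(u^-)>\mu_\tau(v^-)\iff\ell_\tau(u)>\ell_\tau(v).
\]
\end{thm}

\begin{proof}
All cycles of $H_\tau$ that avoid $s$ have positive weight.
Hence there is a tree of shortest paths directed towards $s$.
Let $\sigma(v)$ be the successor of $v\ne s$ in this tree.
Let $R(v)$ be the lasso in $H^\varphi$ that starts at $v^-$, follows the tree to $s$, and ends in $D$.

\smallskip
\emph{Step 1: the values $\varphi(R(v))$ are ordered like $\ell_\tau$.}
For $u\ne v$, write $R(u)=AS\cyc{D}$ and $R(v)=BS\cyc{D}$, where $A$ and $B$ are disjoint.
A node $x$ of $H$ can be entered only from $x^-$, so the first node $w$ of $S$ has priority $1$.
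Also $\pi(S)=d-1$, because $S$ contains $s$.

Let $p\ge3$ be the largest priority on $A$ and $B$.
It occurs exactly once, so it determines the sign of $\ell_\tau(u)-\ell_\tau(v)$, and this difference is nonzero.
By symmetry, assume that it is positive.
Then either $p$ is odd and occurs on $A$, or $p$ is even and occurs on $B$.
For a new node $c$ of priority $p-1$, it follows that $\pi(wcA)$ is odd and $\pi(wcB)$ is even.
The path $wcB$ has at most $2n$ nodes, so $\varphi(\cyc{wcB})\le\varphi(\cyc{D})$ by the choice of $D$.
Lemma~\ref{lem:exchange}, applied to at most $4n+1$ nodes, gives $\varphi(R(u))>\varphi(R(v))$.

\smallskip
\emph{Step 2: every even lasso $\lambda$ from $v^-$ in $H^\varphi_\tau$ has $\varphi(\lambda)\ge\varphi(R(v))$.}
As $\tau$ is proper, $\lambda$ ends in $D$.
We use induction on its length.
If $v=s$, then $\lambda=R(s)$.
Otherwise $\lambda=v^-v\,\lambda'$, where $\lambda'$ starts at $x^-$ for a successor $x$ of $v$ in $H_\tau$.
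We have $\ell_\tau(x)\ge\ell_\tau(\sigma(v))$, with equality only if $x=\sigma(v)$.
The inductive hypothesis and Step~1 give
\[
\varphi(\lambda')\ge\varphi(R(x))\ge\varphi(R(\sigma(v))).
\]
Prefixing the priorities $\pi(v)$ and $1$ preserves this inequality, by monotonicity.
Since $R(v)=v^-v\,R(\sigma(v))$, the claim follows.

\smallskip
\emph{Step 3: every odd lasso $\lambda$ in $H^\varphi_\tau$ has $\varphi(\lambda)>\varphi(R(v))$.}
Such a lasso avoids $s^-$, $s$ and $D$, so it has at most $2n-2$ nodes.
The payoff depends only on priorities.
We may therefore apply Lemma~\ref{lem:winning} to disjoint copies of $\lambda$ and $R(v)$, which needs fewer than $6n$ nodes.

\smallskip
Steps 2 and 3 show that $\mu_\tau(v^-)=\varphi(R(v))$, and Step~1 completes the proof.
\end{proof}

\subsection{Application to Switch-All}

Consider a pivot rule that consults the values only through comparisons among the nodes $v^-$, which are the only nodes that Odd chooses between.
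It may also use the graph $H$, its earlier choices and random bits.
By Theorem~\ref{thm:rigid}, it runs on $H^\varphi$ exactly as it runs on $H$ with the valuation of V\"oge and Jurdzi\'nski, as long as the strategies are proper.
So lower bounds proved on sink games with distinct priorities hold for every monotone sound payoff.

We use the following result, in which we have exchanged the players by adding one to all priorities.
Switch-all is called the locally optimizing policy in the original.

\begin{thm}[Friedmann~\cite{Friedmann11}]\label{thm:friedmann}
For every $k\ge1$, there are a sink game with $O(k)$ nodes and largest priority $O(k)$, and an initial strategy, such that switch-all with the valuation of V\"oge and Jurdzi\'nski visits at least $2^k$ strategies, all of them proper.
\end{thm}

\begin{cor}\label{cor:switchall}
For every monotone $(N,d)$-sound payoff, there are a game with at most $N$ nodes and priorities in $[d]$, and an initial strategy, on which switch-all takes $2^{\Omega(\min(N,d))}$ iterations.
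\end{cor}

\begin{proof}
Choose $k=\Theta(\min(N,d))$ so that the game $H$ of Theorem~\ref{thm:friedmann} has at most $N/6$ nodes and priorities at most $d-2$.
By Theorem~\ref{thm:rigid} and induction on the iterations, switch-all visits the same strategies in $H^\varphi$ as in $H$.
\end{proof}

\section{Lower Bounds for Strategy Iteration with Tree Labels}\label{sec:trees}

In the algorithm of Section~\ref{sec:KL}, the labeling $\mu_t$ depends on all of $\tau_1,\dots,\tau_t$.
This is how it escapes Theorem~\ref{thm:size}.
We show that the same memory can be used to slow it down.

Let $T$ be an $(n,h)$-universal tree with $h\ge2$ and $n\ge17$.
Call a vertex at depth $h-1$ \emph{wide} if it has at least three children.
Let $z_1<z_2<\dots<z_W$ be the wide vertices.
The perfect $n$-ary tree has $W=n^{h-1}$.
In general, we use the following theorem, together with a step from its proof.

\begin{thm}[Czerwi\'nski et al.~\cite{CDFJLP19}]\label{thm:universal}
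Every $(\ell,g)$-universal tree has at least $\binom{\floor{\log_2\ell}+g-1}{g-1}$ leaves.
\end{thm}

\begin{lem}\label{lem:wide}
We have $W\ge\binom{\floor{\log_2(n/3)}+h-2}{h-2}$.
\end{lem}

\begin{proof}
Take an ordered tree of height $h-1$ with at most $\floor{n/3}$ leaves, and attach three children to each leaf.
The result embeds into $T$, and the former leaves are mapped to wide vertices.
So the wide vertices and their ancestors form an $(\floor{n/3},h-1)$-universal tree.
Now apply Theorem~\ref{thm:universal}.
\end{proof}

\subsection{A Ring of Latches}

For $k\ge2$ with $4k<n$, we define a solitaire game $L_k$.
For each $i\in\mathbb{Z}/k\mathbb{Z}$, it has nodes $a_i,b_i$ of priority $1$, a node $x_i$ of priority $2$, and a node $y_i$ of priority $3$.
The arcs are
\[
a_i\to b_i\to x_i\to a_i\qquad\text{and}\qquad a_i\to y_i\to a_{i-1}.
\]
We add isolated self-loops of priority $2h$ to reach $n$ nodes.
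Their labels never change, and we ignore them from now on.

Only the nodes $a_i$ have a choice.
We say that latch $i$ is \emph{closed} if $\tau(a_i)=b_i$, and \emph{open} if $\tau(a_i)=y_i$.
Odd wins by opening all latches.
The next lemma shows that, until he does so, the labels advance slowly.

\begin{lem}\label{lem:slow}
Suppose that $t(k+1)\le W$ and that each of $\tau_1,\dots,\tau_t$ has a closed latch.
Then all labels of $\mu_t$ are finite, and the algorithm does not stop at $\tau_t$.
\end{lem}

\begin{proof}
We show by induction on $t$ that no label of $\mu_t$ exceeds the last child of $z_{t(k+1)}$.
Put $j:=(t-1)(k+1)$.
For each $i$, let $r(i)$ be the least $r\ge0$ such that latch $i-r$ is closed in $\tau_t$, so that $r(i)\le k-1$.
Define a labeling $\nu$ as follows.
\begin{itemize}
\item The nodes $x_i,b_i,a_i$ receive the first, second and third child of $z_{j+1+r(i)}$, respectively.
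\item If latch $i$ is open, then $y_i$ receives the first child of $z_{j+1+r(i)}$.
\item If latch $i$ is closed, then $y_i$ receives the first child of $z_{j+k+1}$.
\end{itemize}
The arcs $x_ia_i$ and $b_ix_i$ are satisfied, and so is the selected arc out of $a_i$.
The arc $y_ia_{i-1}$ is satisfied because $r(i)=r(i-1)+1$ for an open latch, and $r(i-1)<k$ for a closed one.
Moreover, $\nu\ge\mu_{t-1}$.
This is trivial for $t=1$, and it follows from the inductive hypothesis otherwise.
By minimality, $\mu_t\le\nu$, which proves the bound.

The nodes $a_i$ and $y_i$ form a cycle of $L_k$.
If all of its arcs were satisfied, then the parents of the labels would never increase along the cycle, and they would strictly decrease at each $y_i$.
This is impossible, so some arc is violated.
\end{proof}

An open latch can always be closed again.

\begin{lem}\label{lem:close}
If latch $i$ is open in $\tau_t$ and all labels of $\mu_t$ are finite, then the arc $a_ib_i$ is violated.
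\end{lem}

\begin{proof}
All arcs of $G_{\tau_t}$ are tight.
Hence $\mu_t(y_i)$ is the first child of its parent, and $\mu_t(a_i)$ is the leaf that follows it.
So $\mu_t(a_i)$ is the first or second child of its own parent $z$.
Next, $\mu_t(x_i)$ is the first child of $z$, and $\mu_t(b_i)$ is the leaf that follows it.
Thus $\mu_t(a_i)\le\mu_t(b_i)$.
As $a_i$ has priority $1$, the arc $a_ib_i$ is violated.
\end{proof}

\subsection{Application to Switch-All and Random-Edge}

\begin{thm}\label{thm:trees}
Let $T$ be any $(n,h)$-universal tree with $h\ge2$ and $n\ge17$, and let $W$ be its number of wide vertices.
The algorithm of Koh and Loho with labels from $T$ satisfies the following.
\begin{enumerate}
\item On $L_2$, started with exactly one open latch, switch-all performs at least $\floor{W/3}$ pivots.
\item Let $k=4\floor{(n-1)/16}$.
On $L_k$, started with all latches closed, random-edge performs at least
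\[
t^*:=\min\left\{\floor{\frac{W}{k+1}},\floor{\frac{3^{k/4}}{2}}\right\}
\]
pivots with probability at least $1/2$.
\end{enumerate}
If $h=n^{\Omega(1)}$, then both bounds are $n^{\Omega(\log n)}$.
\end{thm}

\begin{proof}
(1) Let $t\le W/3$, and suppose that each of $\tau_1,\dots,\tau_t$ has exactly one open latch.
Let $i$ be the open latch of $\tau_t$, and let $i'$ be the closed one.
By Lemma~\ref{lem:slow}, the labels of $\mu_t$ are finite.
By Lemma~\ref{lem:close}, the arc $a_ib_i$ is violated.
The path $y_{i'}\,a_i\,y_i\,a_{i'}$ lies in $G_{\tau_t}$, so its arcs are satisfied.
This gives
\[
\mu_t(y_{i'})|_3>\mu_t(a_i)|_3\ge\mu_t(y_i)|_3>\mu_t(a_{i'})|_3,
\]
so the arc $a_{i'}y_{i'}$ is violated too.
Switch-all therefore closes latch $i$ and opens latch $i'$, and $\tau_{t+1}$ again has exactly one open latch.
The claim follows by induction.

\smallskip
(2) Let $o_t$ be the number of open latches in $\tau_t$.
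We stop this process at time $t^*$, or earlier if it reaches $k$.
Before it is stopped, Lemmas~\ref{lem:slow} and~\ref{lem:close} apply.
So exactly $o_t$ violated arcs close a latch, and at most $k-o_t$ violated arcs open one.
Hence the next pivot increases $o_t$ by one with probability at most $(k-o_t)/k$, and otherwise decreases it by one.

If $o_t\ge3k/4$, this probability is at most $1/4$.
Conditioned on the past, we then have
\[
\mathbb{E}\bigl[3^{o_{t+1}}\bigr]\le\Bigl(\frac14\cdot3+\frac34\cdot\frac13\Bigr)3^{o_t}=3^{o_t}.
\]
By optional stopping, a process at $3k/4$ reaches $k$ before it drops below $3k/4$ with probability at most $3^{-k/4}$.
The process starts at $0$ and moves in unit steps, so it can reach $k$ only in this way.
A union bound over the at most $t^*$ starting times shows that it does so with probability at most $1/2$.
Otherwise, each of $\tau_1,\dots,\tau_{t^*}$ has a closed latch, and Lemma~\ref{lem:slow} gives $t^*$ pivots.

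\smallskip
The last statement follows from Lemma~\ref{lem:wide}.
\end{proof}

\begin{rem}
Theorem~\ref{thm:trees} holds for trees of any size, but it concerns these two rules only.
A rule that opens latches whenever it can, and never closes one, solves $L_k$ within $k$ pivots.
To make progress on this game, a rule has to turn down improvements that the labels offer.
\end{rem}

\end{document}
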